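\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand\bff{{\mathbf f}}
\newcommand\bs{{\mathbf s}}
\newcommand\bG{{\mathbf G}}
\newcommand\bH{{\mathbf H}}
\newcommand\bX{{\mathbf X}}
\newcommand\bbN{{\mathbb N}}
\newcommand\bbP{{\mathbb P}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\cX{{\mathcal X}}
\newcommand\oH{\overline{H}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\ev{\operatorname{ev}}

\title[Linear systems and the total coordinate ring]
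{Linear systems and the total coordinate ring of a spherical variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brion's base change theorem for the total
coordinate ring of a spherical variety. We split each simple invariant
linear system into its fixed and moving parts, and observe that the
moving parts all come from the associated wonderful variety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A normal variety $X$ with an action of a connected reductive group $G$
is spherical if a Borel subgroup has an open orbit in $X$. The sections
of all the $G$-linearized divisorial sheaves on $X$ form a ring $R(X)$,
the total coordinate ring. For a toric variety this is a polynomial
ring over the algebra of the torus (see \cite{Co95}), but in general
its multiplication is hard to describe.

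A theorem of Brion reduces this problem to the case of wonderful
varieties. After passing to a finite cover, write $G = \bG \times C$
with $\bG$ semi-simple and simply-connected, and $C$ a torus. Luna
\cite{Lu01} attaches to $X$ a wonderful $\bG$-variety $\bX$ and an
equivariant rational map $\varphi : X \dashrightarrow \bX$. According to
\cite[Thm.~4.3.2]{Br07}, pulling back sections gives an isomorphism
$$
R(\bX) \otimes_{R(\bX)^{\bG}} R(X)^{\bG} \cong R(X).
$$

In this note we prove that theorem, with all of its complements, by an
argument on linear systems (Theorem \ref{thm:main}). A simple
$G$-module $V$ of sections has a fixed part, which is a sum of
$G$-stable divisors, and a moving part, which amounts to an equivariant
map from the open orbit $G/H$ to $\bbP(V^*)$. Hence $R(X)$ is the tensor
product of $R(X)^G$ with the sum of all moving parts (Proposition
\ref{prop:split}). The maps $G/H \to \bbP(V^*)$ all factor through
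$\bX$. So $X$ and $\bX$ have the same moving parts, up to characters of
$C$, and the theorem follows. The same splitting gives the description
of the ring of a wonderful variety as a Rees algebra,
\cite[Thm.~3.2.3]{Br07} (Corollary \ref{cor:rees}).

The last step of Brion's proof is short as well; what we save is its
preparation. In \cite{Br07} the ring is constructed by means of the
local structure theorem. The colors are then linearized, using the
factoriality of $k[G]$, and matched under $\varphi^*$. Finally, the
invariants of a maximal unipotent subgroup are computed in both rings,
and the isomorphism is checked on them. Our proof of the isomorphism
uses none of these steps, and no information on class groups. From
representation theory it takes only complete reducibility and the
Lie--Kolchin theorem. Also, the assumptions of \cite{Br07} that
$k[X] = k$ and that $C$ acts faithfully are not needed. As in
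\cite{Br07}, we quote Knop's theorem \cite{Kn96} on the existence of
$\bX$, without which the result cannot be stated.

Several of our ingredients have appeared before. Defining a Cox ring
with the help of a base point is an idea from \cite[1.4.2.3]{ADHL15}.
It was adapted to linearized sheaves by Vezier \cite{Ve20}, who also
relates the ring of an almost homogeneous variety to that of its open
orbit. For a wonderful variety, the decomposition in Proposition
\ref{prop:split} is the one in the proof of \cite[Prop.~3.1.1]{Br07},
where it is deduced from the unipotent invariants; for these invariants
in the ordinary Cox ring, see \cite[Thm.~4.5.4.6]{ADHL15}. Lemma
\ref{lem:closure}, which we prove directly, is a known property of the
spherical closure and a variant of \cite[Lem.~4.3.1]{Br07}. The link
between the spherical closure and simple projective spaces is due to
Bravi and Luna \cite[Sec.~2.4]{BL11}; see also \cite{Av15,Gan11}.
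A different description of the Cox ring, by homogenized equations in an
ambient toric variety, was obtained by Gagliardi \cite{Gag14}. Our
contribution is only the proof by fixed and moving parts.

\medskip

\noindent
{\bf Notation.}
We work over an algebraically closed field $k$ of characteristic zero.
For linear systems we refer to \cite[II.7]{Ha77}, and for spherical
varieties to \cite{Kn91}. Throughout, $G$ is a connected reductive group,
$B$ a Borel subgroup, and $T \subseteq B$ a maximal torus. We regard
$k[G]$ as a $G$-module via $(g \cdot f)(g') = f(g^{-1}g')$. We write
$\cX(\cdot)$ for character groups, $\bbN$ for the non-negative integers,
and $\bbP(V^*)$ for the space of lines in $V^*$, so that the sections of
$\cO(1)$ form the space $V$.

\section{Linear systems on spherical varieties}
\label{sec:systems}

\subsection{The total coordinate ring}
\label{subsec:ring}

Let $X$ be a spherical $G$-variety, $x$ a point of the open $B$-orbit,
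and $H$ its stabilizer in $G$. The $G$-stable prime divisors
$X_1,\ldots,X_n$ are the \emph{boundary divisors}. The other $B$-stable
prime divisors are the \emph{colors}; they form a set $\cD$.

As $X$ has finitely many $G$-orbits, those of codimension at most $1$
form an open subset $X^{\leq 1}$ whose complement has codimension at
least $2$. By construction,
\begin{equation}\label{eqn:codim}
\text{a closed $G$-stable subset of $X^{\leq 1}$ of codimension
$\geq 2$ is empty.}
\end{equation}
Since $X$ is normal, it follows that $X^{\leq 1}$ is non-singular, and
that every $G$-morphism from $G/H$ to a complete $G$-variety extends to
$X^{\leq 1}$. We put $\Cl^G(X) := \Pic^G(X^{\leq 1})$, the group of
classes of $G$-linearized invertible sheaves on $X^{\leq 1}$. If $X$ is
non-singular, these sheaves and their sections extend uniquely to $X$.

Let $\cL$ have class $\delta \in \Cl^G(X)$, and identify its fiber at
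$x$ with $k$. A section $\sigma$ of $\cL$ defines the function
$$
f_{\sigma} \in k[G], \qquad
f_{\sigma}(g) := g^{-1} \cdot \sigma(g x).
$$
The map $\sigma \mapsto f_{\sigma}$ is injective and $G$-linear, and the
divisor of $f_{\sigma}$ is the pull-back of that of $\sigma$. Another
identification of the fiber changes this map by a scalar, so its image
$R_{\delta} \subseteq k[G]$ depends only on $\delta$. Right translation
by any $h \in H$ acts on $R_{\delta}$ by a scalar, and
$R_{\delta} \, R_{\delta'} \subseteq R_{\delta + \delta'}$.
The \emph{total coordinate ring} is the subalgebra
$$
R(X) := \bigoplus_{\delta \in \Cl^G(X)} R_{\delta} \, e^{\delta}
$$
of the group algebra of $\Cl^G(X)$ over $k[G]$. This is the ring of
\cite[Sec.~4.2]{Br07}, whose components are the same subspaces of
$k[G]$, multiplied in $k[G]$.

We identify $\sigma$ with $f_{\sigma} e^{\delta}$. The canonical section
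of $\cO(X_j)$ is $G$-invariant, so we may normalize it to be
$s_j := e^{[X_j]}$. For $m \in \bbN^n$ we put
$s^m := s_1^{m_1} \cdots s_n^{m_n}$.

\subsection{Fixed and moving parts}
\label{subsec:split}

Let $\cS(G,H)$ be the set of simple submodules $V \subseteq k[G]$ on
which right translation by each $h \in H$ acts by a scalar. It contains
all the simple submodules of all the $R_{\delta}$.

\begin{proposition}\label{prop:split}
(1) For each $V \in \cS(G,H)$ there is a unique $\delta \in \Cl^G(X)$
such that $V \subseteq R_{\delta}$ and the linear system
$V_X := V e^{\delta}$ has no base point on $X^{\leq 1}$.

\smallskip

\noindent
(2) We have
$$
R(X) = \bigoplus_{V \in \cS(G,H), \; m \in \bbN^n} s^m \, V_X.
$$

\noindent
(3) The divisor of a $B$-eigenvector of $V_X$ is a sum of colors. If $X$
is non-singular and no color contains a $G$-orbit, then $V_X$ has no
base point on the whole of $X$.
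\end{proposition}

\begin{proof}
(1) The linear form $\ev : f \mapsto f(1)$ on $V$ is non-zero, and its
line is fixed by $H$. So there is a unique $G$-morphism
$$
p : X^{\leq 1} \to \bbP(V^*), \qquad p(x) = [\ev].
$$
The section of $p^*\cO(1)$ defined by $f \in V$ corresponds to the
function $g \mapsto \ev(g^{-1} \cdot f) = f(g)$. Thus, the class of
$p^*\cO(1)$ has the required property. Conversely, if $\delta$ has this
property, then it is the pull-back of $\cO(1)$ under the $G$-morphism
$X^{\leq 1} \to \bbP(V^*)$ defined by $V e^{\delta}$. That morphism
sends $x$ to $[\ev]$, and hence equals $p$.

(2) Two isomorphic simple submodules of $R_{\delta}$ contain
$B$-eigenvectors of the same weight. The ratio of these is a
$B$-invariant rational function on $X$, hence a constant, so the two
submodules coincide. By complete reducibility, $R_{\delta}$ is therefore
the direct sum of all its simple submodules.

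Let $V$ be one of them. The fixed part of the linear system
$V e^{\delta}$ is $G$-stable, so it equals $\sum_j m_j X_j$ for some
$m \in \bbN^n$. Dividing by $s^m$ leaves a system without fixed
component, which has no base point on $X^{\leq 1}$ by
(\ref{eqn:codim}). Hence $V e^{\delta} = s^m V_X$ by (1). Conversely,
each $s^m V_X$ is a simple submodule of some $R_{\delta} e^{\delta}$. It
determines $V$ as its space of functions, and $m$ by its fixed part.

(3) The divisor of a $B$-eigenvector $\sigma \in V_X$ is $B$-stable.
Since the translates of $\sigma$ span $V_X$, the base locus is the
largest $G$-stable subset on which $\sigma$ vanishes. So $\sigma$
vanishes on no boundary divisor. If $X$ is non-singular, it follows that
any orbit of base points in $X$ lies in a color.
\end{proof}

\section{The base change theorem}
\label{sec:base}

From now on $G = \bG \times C$ as in the introduction, so that
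$k[G] = k[\bG] \otimes k[C]$. We view $\bG$-varieties and
$\bG$-linearized sheaves as $G$-objects with trivial action of $C$.

\subsection{The spherical closure}
\label{subsec:closure}

The \emph{spherical closure} $\oH$ of $H$ is the group of those
$a \in N_G(H)$ for which the automorphism $gH \mapsto gaH$ of $G/H$
preserves every color. It contains $H$ and $C$; hence
$\oH = \bH \times C$ for a subgroup $\bH \subseteq \bG$.

\begin{lemma}\label{lem:closure}
The map
$$
\cX(C) \times \cS(\bG,\bH) \to \cS(G,H), \qquad (\chi,V) \mapsto \chi V
$$
is bijective.
\end{lemma}

\begin{proof}
The central torus $C$ acts on a simple submodule $W \subseteq k[G]$ by a
character. So $W = \chi V$ for a unique $\chi$ and a unique simple
$V \subseteq k[\bG]$, and $W \in \cS(G,\oH)$ if and only if
$V \in \cS(\bG,\bH)$. It remains to show that any $W \in \cS(G,H)$ lies
in $\cS(G,\oH)$.

Let $f \in W$ be a $B$-eigenvector, and $a \in \oH$. By Proposition
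\ref{prop:split}(3), the divisor of $f$ is the pull-back of a sum of
colors, so it is invariant under right translation by $a$. Thus,
$g \mapsto f(ga)/f(g)$ is a regular function on $G$. It descends to the
complete variety $B \backslash G$, and hence is constant. So $a$ acts by
one and the same scalar on $f$ and on its left translates, which span
$W$.
\end{proof}

By \cite[Cor.~7.6]{Kn96} and \cite[Sec.~6.1]{Lu01}, the space
$G/\oH = \bG/\bH$ has a unique wonderful embedding $\bX$. In particular,
\emph{$\bX$ is a complete non-singular spherical variety in which no
color contains an orbit}. The projection $G/H \to \bG/\bH$ extends to a
$G$-morphism
$$
\varphi : X^{\leq 1} \to \bX.
$$
We form $R(\bX)$ with respect to the group $\bG$ and the point
$\varphi(x)$. The pull-back of sections is then the homomorphism of
$G$-algebras
$$
\varphi^* : R(\bX) \to R(X), \qquad
f e^{\delta} \mapsto f e^{\varphi^* \delta}.
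$$

\subsection{Base change}
\label{subsec:main}

For $\chi \in \cX(C)$, the line $(k \chi)_X$ is spanned by a nowhere
vanishing section $u_{\chi} = \chi e^{\delta}$; here $\delta$ is the
class of the structure sheaf with a twisted linearization. The
uniqueness in Proposition \ref{prop:split}(1) shows that
$\chi \mapsto u_{\chi}$ is multiplicative. This identifies $k[C]$ with a
subalgebra of $R(X)$.

The following notation of \cite{Br07} serves to state parts (1) and (3)
of the theorem. Let $\bX_1,\ldots,\bX_r$ be the boundary divisors of
$\bX$, with canonical sections $\bs_1,\ldots,\bs_r$. On the complement
$\bX_B$ of the colors, $\bX_i$ has an equation $\bff_i$ which is a
$B$-eigenvector. Its weight is $-\gamma_i$, by definition of the
\emph{spherical root} $\gamma_i$. If $\lambda$ is the weight of a
$B$-eigenvector in $k(X)$, then $v_j(\lambda)$ denotes the order of that
eigenvector along $X_j$. Finally, for $D \in \cD$, the sheaf $\cO(D)$ is
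$G$-linearizable by \cite[Sec.~2.4]{KKLV}. It is given the linearization
for which its canonical section $s_D \in R(X)$ is $C$-invariant.

\begin{theorem}[Brion]\label{thm:main}
Let $X$ be any spherical $G$-variety.

\smallskip

\noindent
(1) The invariant rings are the polynomial rings
$R(\bX)^{\bG} = k[\bs_1,\ldots,\bs_r]$ and
$R(X)^{\bG} = k[C][s_1,\ldots,s_n]$, and
$$
\varphi^*(\bs_i) = \prod_{j=1}^n s_j^{-v_j(\gamma_i)}
\qquad (1 \leq i \leq r).
$$

\noindent
(2) The homomorphism
$$
\psi : R(\bX) \otimes_{R(\bX)^{\bG}} R(X)^{\bG} \to R(X), \qquad
\sigma \otimes \tau \mapsto \varphi^*(\sigma) \, \tau
$$
is bijective.

\smallskip

\noindent
(3) Multiplication identifies $k[C] \otimes R(X)^C$ with $R(X)$, and the
monomials in the $s_j$ and the $s_D$ generate $R(X)^C$ as a $G$-module.
\end{theorem}

\begin{proof}
Let $V \in \cS(\bG,\bH)$ and $\chi \in \cX(C)$. The system $V_{\bX}$ has
no base point on $\bX$, by Proposition \ref{prop:split}(3). So
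$u_{\chi} \, \varphi^*(V_{\bX})$ has none on $X^{\leq 1}$, that is,
$$
(\chi V)_X = u_{\chi} \, \varphi^*(V_{\bX}).
$$
Put $M := \bigoplus_{V \in \cS(\bG,\bH)} V_{\bX}$. In view of Lemma
\ref{lem:closure}, Proposition \ref{prop:split}(2) for $\bX$ and for $X$
now says that the maps
\begin{align}
M \otimes k[\bs_1,\ldots,\bs_r] &\to R(\bX), &
\sigma \otimes \tau &\mapsto \sigma \, \tau, \label{eqn:wonderful} \\
M \otimes k[C][s_1,\ldots,s_n] &\to R(X), &
\sigma \otimes \tau &\mapsto \varphi^*(\sigma) \, \tau
\label{eqn:spherical}
\end{align}
are bijective, the $\bs_i$ and $s_j$ on the left being indeterminates.
Since $k[\bG]^{\bG} = k$, we have $M^{\bG} = k$, which gives both
invariant rings. Then (\ref{eqn:wonderful}) identifies $\psi$ with
(\ref{eqn:spherical}). This proves (2).

We complete the proof of (1). The divisor $\varphi^*(\bX_i)$ is
$G$-stable; if it equals $\sum_j m_j X_j$, then
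$\varphi^*(\bs_i) = s^m$. The open orbit of $X_j$ is mapped onto an
orbit of $\bX$, which lies in no color and hence meets $\bX_B$. So $m_j$
is the order of $\varphi^*(\bff_i)$ along $X_j$, namely
$v_j(-\gamma_i)$.

For (3), note that $C$ fixes $M$ and the $s_j$. Thus,
(\ref{eqn:spherical}) identifies $R(X)^C$ with
$M \otimes k[s_1,\ldots,s_n]$, which gives the first assertion. For the
second one, it suffices to show that a $B$-eigenvector $\sigma \in V_X$,
where $V \in \cS(\bG,\bH)$, is proportional to a monomial in the $s_D$.
By Proposition \ref{prop:split}(3), $\sigma$ has the same divisor as
such a monomial $\sigma'$. So $\sigma/\sigma' = f e^{\delta}$ is a
nowhere vanishing $C$-invariant section. Then $f$ is a unit of $k[\bG]$,
hence a constant as $\bG$ is semi-simple, and $\delta = 0$ by the
uniqueness in Proposition \ref{prop:split}(1).
\end{proof}

\begin{example}
Let $q$ be a non-degenerate quadratic form in $z_0,\ldots,z_d$, where
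$d \geq 3$, and let $G = \Spin_{d+1}$ act on the quadric
$X \subset \bbP^{d+1}$ with equation $q(z) = s^2$. Then $\varphi$ is the
double cover $X \to \bX = \bbP^d$. The moving parts $V_{\bX}$ are the
spaces of harmonic polynomials of a given degree, and
(\ref{eqn:wonderful}) is the classical expansion of a polynomial in
powers of $q$ with harmonic coefficients. The base change is
$k[q] \to k[s]$, $q \mapsto s^2$. It gives
$R(X) = k[z_0,\ldots,z_d,s]/(q - s^2)$.
\end{example}

\subsection{The Rees algebra}
\label{subsec:rees}

We end with a second application of Proposition \ref{prop:split}. Let
$G = \bG$, and let $X$ be any wonderful $G$-variety. The colors then
form a basis of $\Cl^G(X) = \Pic(X)$, and the spherical roots
$\gamma_1,\ldots,\gamma_n$ of $X$ are linearly independent; see
\cite[Sec.~1.1]{BL11} or \cite{Lu01}. Write $s_D = f_D e^{[D]}$ with
$f_D(1) = 1$, and let $\omega_D$ be its $B$-weight. Define
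$$
\omega : \Pic(X) \to \cX(T), \qquad [D] \mapsto \omega_D,
$$
and let $T$ act on $R_{\delta} e^{\delta}$ by the character
$\omega(\delta)$.

Let $K \subseteq H$ be the common kernel of the characters of $H$, and
$k[G/K]_{(\lambda)}$ the isotypical component of $k[G/K]$ of highest
weight $\lambda$. We write $\lambda \leq_X \mu$ if
$\mu - \lambda \in \sum_j \bbN \gamma_j$, and $t^{\mu}$ for
$\mu \in \cX(T)$ viewed in $k[T]$.

\begin{corollary}[Brion]\label{cor:rees}
The map $f e^{\delta} \mapsto f t^{\omega(\delta)}$ is an isomorphism of
$G \times T$-algebras
$$
R(X) \to \bigoplus_{\lambda \leq_X \mu} k[G/K]_{(\lambda)} \, t^{\mu}
\subseteq k[G \times T].
$$
It sends $s_j$ to $t^{\gamma_j}$, and $s_D$ to $f_D t^{\omega_D}$.
\end{corollary}

\begin{proof}
Since $X$ is complete, a rational section of degree $\delta$ whose
divisor is supported on colors is proportional to a Laurent monomial in
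the $s_D$. Hence it has $B$-weight $\omega(\delta)$. Apply this to a
$B$-eigenvector of $V_X$, and to the quotient of $s_j$ by the equation
of $X_j$ on the complement of the colors. It follows that our map sends
$s^m V_X$ isomorphically onto $V t^{\lambda + \sum m_j \gamma_j}$, where
$\lambda$ is the highest weight of $V$.

As $H/K$ is diagonalizable, $k[G/K]$ is the direct sum of the right
$H$-eigenspaces in $k[G]$. Each of these is the direct sum of its simple
submodules, by the argument given for $R_{\delta}$. So
$k[G/K] = \bigoplus_{V \in \cS(G,H)} V$. We conclude by Proposition
\ref{prop:split}(2) and the linear independence of the $\gamma_j$.
\end{proof}

\end{document}
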